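\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\G}{{\mathcal G}}
\renewcommand{\H}{{\mathcal H}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\oo}{{\mathfrak o}}
\renewcommand{\o}{\otimes}
\newcommand{\inv}{^{-1}}
\newcommand{\ga}{\gamma}
\newcommand{\sig}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\renewcommand{\phi}{\varphi}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{infrem}[df]{Informal remark}

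\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}

\renewcommand{\labelenumi}{(\alph{enumi})}
\numberwithin{equation}{section}

\title{Sklyanin algebras have no quantum symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification.} Primary 16T05;
Secondary 14A22, 16S38, 16T25, 20G42.}

\begin{document}

\begin{abstract}
We show that any Hopf algebra acting homogeneously on a general Sklyanin
algebra, of any dimension, acts through a group and the Euler derivation. In
particular, the relations of such an algebra never come from a solution of
the braid relation.
\end{abstract}

\maketitle

\section*{Introduction}

Our purpose is to find all Hopf algebra actions on a Sklyanin algebra that
respect its grading.

The Sklyanin algebra $S_n(E,\eta)$ is a deformation of the polynomial ring in
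$n\ge3$ variables, governed by an elliptic curve $E$ and a point $\eta\in E$
(see Section~\ref{recollsec}). More elementary deformations, such as the
quantum affine spaces, come with a quantum $\GL(n)$ coacting on them. Whether
this can happen in the elliptic case is a question that goes back to Artin,
Schelter and Tate \cite{AST}.

The closest results known to us concern $n=3$, and are of two kinds. Ohn
\cite{O1,O2} classified the quantum $\SL(3)$'s, and found that none of them
has a Sklyanin algebra as its quantum three-space; Skryabin \cite{Sk} obtained
the same conclusion for all Hecke symmetries. These proofs are explicit
computations, and \cite{O2} ends by asking for a direct reason why the braid
relation should rule out elliptic curves. On the other hand, Etingof and
Walton \cite{EW} proved that \emph{finite-dimensional} Hopf algebras act on
$S_3(E,\eta)$ through groups when $\eta$ has infinite order (their actions
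need not respect the grading).

We shall put no restriction on $n$, and none on the acting Hopf algebra. Let
$k\subset\C$ be the algebraic closure of $\Q(j(E))$; we regard $E$ as defined
over $k$. Call $\eta$ \emph{general} if it has infinite order and, in case
$n\ge5$, does not lie in $E(k)$. This excludes only countably many points.

\begin{theo}
\label{maintheo}
Let $S=S_n(E,\eta)$ with $\eta$ general. Let $\Gamma$ be its group of graded
automorphisms and $\partial$ its Euler derivation.
\begin{enumerate}
\item If a Hopf algebra $\K$ acts on $S$ preserving the grading, then the
action factors through a Hopf algebra morphism from $\K$ to the cocommutative
Hopf algebra $\C\Gamma\o\C[\partial]$.
\item If a Hopf algebra $\H$ coacts on $S$ preserving the grading, then the
coefficients of the coaction commute in every finite-dimensional
representation of $\H$. If $\H$ is residually finite-dimensional, the coaction
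is induced by a Hopf algebra morphism $\O(\Gamma)\to\H$.
\end{enumerate}
\end{theo}

The group $\Gamma$ is contained in an extension of $(\Z/n)^2$ by $\C^*$. So
there is no elliptic quantum $\GL(n)$ for these algebras among residually
finite-dimensional Hopf algebras, whatever size or representation theory one
allows. A solution of the braid relation supplies a finite-dimensional
representation of its own quantum group, and this gives the direct link asked
for in \cite{O2}.

\begin{theo}
\label{braidtheo}
Let $V$ be the space of generators of $S_n(E,\eta)$. If $\eta$ is general,
then the space of relations is not of the form $\Im(R-\lambda)$ with
$\lambda\in\C$ and $R\in\GL(V\o V)$ a solution of the braid relation. For
fixed $n$ and $E$, the same holds for all but finitely many $\eta$. For those
$\eta$, the algebra $S_n(E,\eta)$ is not the quantum $n$-space of any quantum
$\SL(n)$.
\end{theo}

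Let us comment on the hypotheses. Some condition on $\eta$ is necessary, since
$\eta=0$ gives the polynomial ring; we do not know if infinite order is enough
for $n\ge5$. The grading is needed in Theorem~\ref{maintheo}(a) because of
inner skew derivations. Residual finiteness is needed in
Theorem~\ref{maintheo}(b): the universal Hopf algebra coacting on $S$
\cite{Ma} has the same comodule category as that of the polynomial ring
\cite{RV}, so it is very far from commutative. What we prove about it is that
all its finite-dimensional representations factor through its abelianization.

The idea of the proof is the following. A finite-dimensional representation of
$\H$ produces an $S$-bimodule that is free on both sides. Along the elliptic
curve, this bimodule breaks up into vector bundles, with ranks $r_i$ and
slopes $\ga_i$. Left freeness and right freeness each say that a certain
determinant on $E$ is trivial, and the two determinants differ by a nonzero
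multiple of $\bigl(\sum r_i\ga_i^2\bigr)\eta$. So all slopes vanish, and from
then on everything is classical. The description of bimodules by sheaves on
$E\times E$ is due to Artin and Van den Bergh \cite{AV}. That determinants on
$E$ carry information on second Chern classes is familiar from the study of
modules over noncommutative planes (see \cite{NS}).

After the recollections of Section~\ref{recollsec}, we attach a character to
such bimodules in Section~\ref{charsec}. Section~\ref{matsec} carries out the
above argument for a class of algebras that we call admissible, and
Section~\ref{admsec} shows that general Sklyanin algebras belong to it. The
two theorems are deduced in Sections \ref{proofAsec} and \ref{proofBsec}. The
Appendix contains the facts on the Feigin--Odesskii Poisson bracket that are
used in Section~\ref{admsec}.

{\bf Conventions.}
The ground field is $\C$ unless stated otherwise. Modules are $\Z$-graded, and
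\emph{bimodules are finitely generated on each side}. For $c\in E$, we write
$t_c$ for the translation $p\mapsto p+c$. The origin of $E$ is $o$, and
$K=\C(E)$.

\section{Recollections on Sklyanin algebras}
\label{recollsec}

Let $L=\O(n\cdot o)\subset K$ and $V=H^0(E,L)$, and let $\sig=t_\tau$ for some
$\tau\in E$. Put $L_j=L\o\sig^*L\o\dots\o(\sig^{j-1})^*L$. The \emph{twisted
homogeneous coordinate ring} is
\[
B=\bigoplus_{j\ge0}H^0(E,L_j)\,t^j\ \subset\ Q=K[t^{\pm1}],
\qquad tf=(\sig^*f)t.
\]
We use the following facts from \cite{ATV,AV}. The algebra $B$ is a noetherian
domain generated in degree one, with graded quotient ring $Q$. Modulo
finite-dimensional modules, finitely generated right $B$-modules are
equivalent to coherent sheaves on $E$, the sheaf $\G$ corresponding to
$\bigoplus_jH^0(\G\o L_j)$. The same holds for left modules, with
$\bigoplus_jH^0(L_j\o(\sig^j)^*\G)$. We speak of the \emph{right sheaf} and
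the \emph{left sheaf} of a module. If $\tau$ has infinite order, every nonzero
graded ideal of $B$ has finite codimension.

Now view $V$ as a space of theta functions of order $n$, and $V\o V$ as a
space of functions of two variables. Let $\theta$ be the odd theta function of
order one. The \emph{Sklyanin algebra} $S=S_n(E,\eta)$ is the quotient of
$T(V)$ by the relations
\begin{equation}
\label{rel}
\frac{\theta(y-x-(n-2)\eta)}{\theta(y-x+2\eta)}
\bigl(f(x-\eta)g(y+\eta)-g(x-\eta)f(y+\eta)\bigr),\qquad f,g\in V
\end{equation}
(see \cite{OF,TV}, and \cite{CKS} for a comparison of the definitions). By
\cite{TV}, these algebras form a flat algebraic family over $E$, defined over
$k$, and each of them is noetherian with Hilbert series $(1-z)^{-n}$. We have
$S_n(E,\eta)^{\mathrm{op}}\simeq S_n(E,-\eta)$, and $S_n(E,o)$ is the
polynomial ring.

The relations \eqref{rel} vanish for $y=x+(n-2)\eta$. Therefore
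\[
S/I=B,\qquad\text{with }\tau=(n-2)\eta,
\]
for an ideal $I\subset S_{\ge2}$. Let $\eta$ have infinite order. If $n=3$,
then $I$ is generated by a central cubic \cite{AS,ATV}. If $n=4$, it is
generated by two central quadrics \cite{SS}.

Finally, expanding \eqref{rel} at $\eta=0$ gives $fg-gf=\eta\{f,g\}+O(\eta^2)$
in $S$, where $\{f,g\}$ is the symmetric tensor
\begin{equation}
\label{bracket}
\begin{split}
\{f,g\}(x,y)={}&n\,\zeta(y-x)\bigl(f(x)g(y)-g(x)f(y)\bigr)\\
&+f'(x)g(y)+f'(y)g(x)-f(x)g'(y)-f(y)g'(x)
\end{split}
\end{equation}
and $\zeta=\theta'/\theta$. This defines a Poisson structure on the projective
space $\P$ with homogeneous coordinate ring $S_n(E,o)$. The curve $E$ is
embedded in $\P$ by $L$.

\section{The character of a bimodule}
\label{charsec}

In this section and the next, $\tau$ has infinite order, and $S$ is \emph{any}
noetherian connected graded algebra, generated in degree one, with an ideal
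$I\subset S_{\ge2}$ such that $S/I=B$.

\begin{lem}
\label{small}
A $(B,S)$- or $(S,B)$-bimodule with bounded Hilbert function is
finite-dimensional.
\end{lem}

\begin{proof}
Let $N$ be such a $(B,S)$-bimodule. It is torsion as a left module, so some
nonzero homogeneous $b\in B$ kills a finite set of right generators. Hence the
left annihilator of $N$ is a nonzero ideal, and has finite codimension. Since
$N$ is finitely generated on the left, we are done. The other case is
symmetric.
\end{proof}

Let $\A$ be the category of $S$-bimodules killed on each side by a power of
$I$, modulo the finite-dimensional ones. The growth rate $\lim_j\dim N_j/nj$
is an additive function on $\A$ with integer values, and by Lemma~\ref{small}
it is positive on nonzero objects. So all objects of $\A$ have finite length,
and the simple ones are $B$-bimodules.

Let $N$ be a $B$-bimodule. Its left and right torsion submodules are
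finite-dimensional, by Lemma~\ref{small}. Right multiplication by a nonzero
homogeneous element of $B$ is therefore injective on $N_Q=Q\o_BN$. It is
bijective, because all graded pieces of $N_Q$ have the same finite dimension
over $K$. Thus $N_Q$ is a $Q$-bimodule, and $N_Q=N\o_BQ$. Let $U$ be its part
of degree zero. We say that $N$ is \emph{pure of type $c\in E$} if
\[
xf=(t_c^*f)\,x\qquad\text{for all $x\in U$, $f\in K$.}
\]

\begin{prop}
\label{pure}
~
\begin{enumerate}
\item The $K\o K$-module $U$ is supported on the graphs of finitely many
translations $t_c$, and $N$ has a nonzero pure quotient of type $c$ for each
of them. In particular, simple objects of $\A$ are pure.
\item If $N$ is pure of type $c$, then its left sheaf is a vector bundle $\NN$
satisfying
\begin{equation}
\label{equiv}
L\o\sig^*\NN\simeq\NN\o t_c^*L,
\end{equation}
and its right sheaf is $t_{-c}^*\NN$.
\item If $N'$ is pure of type $c'$ with left sheaf $\NN'$, then $N\o_BN'$ is
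pure of type $c+c'$, with left sheaf $\NN\o t_c^*\NN'$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Since $U$ is finite-dimensional over $K$, its support consists of the
generic points of finitely many irreducible curves in $E\times E$. Conjugation
by $t$ shows that $\sig\times\sig$ permutes these curves. A curve stable under
a power of $\sig\times\sig$ meets a translate of the diagonal in an infinite
set, so it is the graph of some $t_c$. Let $\m_c\subset K\o K$ be the
corresponding maximal ideal. Then $U/\m_cU$ is the degree zero part of a
quotient bimodule of $N_Q$, and the image of $N$ in it is pure of type $c$.

(b) Let $\NN_j$ be the $\O_E$-submodule of $U$ generated by $N_jt^{-j}$. By
purity, it does not matter on which side we let $\O_E$ act. For large $j$, we
have $N_{j+1}=N_jB_1=B_1N_j$, whence
\[
\NN_{j+1}=\NN_j\o t_c^*(\sig^j)^*L\qquad\text{and}\qquad
\NN_{j+1}\simeq L\o\sig^*\NN_j.
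\]
The first formula shows that $\NN_j=\NN\o t_c^*L_j$ for a vector bundle $\NN$,
and then the second one gives \eqref{equiv}. Iterating \eqref{equiv}, we get
$\NN_j\simeq L_j\o(\sig^j)^*\NN$, so the left sheaf is $\NN$. For the right
action of $\O_E$, the sheaf $\NN_j$ becomes $t_{-c}^*\NN_j=t_{-c}^*\NN\o L_j$,
so the right sheaf is $t_{-c}^*\NN$.

(c) The degree zero part of $(N\o_BN')_Q$ is $U\o_KU'$, which gives the type.
For large $j$ and $j'$, the part of degree $j+j'$ of $N\o_BN'$ is spanned by
$N_j\o N'_{j'}$. It therefore generates the sheaf
$\NN_j\o t_c^*(\sig^j)^*\NN'_{j'}$, which is isomorphic to
$\NN\o t_c^*\NN'\o t_{c+c'}^*L_{j+j'}$ by \eqref{equiv} for $\NN'$.
\end{proof}

Fix a group homomorphism $\phi:E\to\Q$ with $\phi(\tau)=1$. If $\G$ is a
coherent sheaf and $\det\G=\O(\sum n_ip_i)$, put $s(\G)=\sum n_i\phi(p_i)$.
The function $s$ is additive on exact sequences, and for vector bundles we
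have
\[
s(\G\o\G')=s(\G)\rk\G'+s(\G')\rk\G,\qquad
s(t_c^*\G)=s(\G)-\phi(c)\deg\G.
\]
Let $N$ be pure of type $c$, with left sheaf $\NN$ of rank $r>0$ and degree
$d$. Taking determinants in \eqref{equiv} yields
\begin{equation}
\label{slope}
d\,\tau=nr\,c\qquad\text{in $E$.}
\end{equation}
We call $\ga=d/nr=\phi(c)$ the \emph{slope} of $N$. Put
$v=s(\NN)+nr\ga^2/2$. By Proposition~\ref{pure}(b),
\begin{equation}
\label{leftright}
s(\text{left sheaf})=v-\tfrac12nr\ga^2,\qquad
s(\text{right sheaf})=v+\tfrac12nr\ga^2.
\end{equation}

\begin{df}
The \emph{character} of an object $N$ of $\A$ is
\[
\ch N=\sum_i(r_i+\eps v_i)\,T^{\ga_i}\qquad(\eps^2=0),
\]
where $(r_i,v_i,\ga_i)$ are the above invariants of its composition factors.
It lies in the group algebra of $\Q$ over $\Q[\eps]/(\eps^2)$, a commutative
ring.
\end{df}

\begin{prop}
\label{mult}
Let $N$ be a $B$-bimodule and $X$ an object of $\A$. If $IX=0$, then
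$\ch(N\o_BX)=\ch N\cdot\ch X$. If $XI=0$, then
$\ch(X\o_BN)=\ch X\cdot\ch N$.
\end{prop}

\begin{proof}
We have $Q\o_B(N\o_BX)=N_Q\o_Q(Q\o_BX)$. By Lemma~\ref{small}, it follows that
$N\o_BX$ is exact in both variables modulo finite-dimensional bimodules.
The same goes for $X\o_BN$. So it suffices to treat a product of two pure
bimodules, with invariants $(r,v,\ga)$ and $(r',v',\ga')$. By
Proposition~\ref{pure}(c), the product has rank $rr'$ and slope $\ga+\ga'$,
and its invariant $v$ is
\[
r's(\NN)+rs(\NN')-nrr'\ga\ga'+\tfrac12nrr'(\ga+\ga')^2=r'v+rv'.\qedhere
\]
\end{proof}

\section{Matrix symmetries of admissible algebras}
\label{matsec}

If $\rho:S\to M_m(S)$ is a morphism of graded algebras, let $F_\rho$ be the
free left module $S^m$ of row vectors, with $x\in S$ acting on the right by
the matrix $\rho(x)$.

\begin{df}
We call $\rho$ a \emph{matrix symmetry} if the standard basis of $F_\rho$ is
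also a basis for the right action.
\end{df}

\begin{df}
\label{admdef}
We call $S$ \emph{admissible} if
\begin{enumerate}
\item for every $S$-bimodule $F$ that is free on each side, there is an $a$
such that $FI^a\subset IF$ and $I^aF\subset FI$,
\item all composition factors of $I/I^2$ have negative slope.
\end{enumerate}
\end{df}

For each $c\in E[n]$, choose $\theta_c\in K$ such that
$\theta_c\cdot t_c^*L=L$, and define $g_c\in\GL(V)$ by
$g_c(\xi)=\theta_c\,t_c^*\xi$. We identify $S_1=B_1$ with $V$.

\begin{theo}
\label{mattheo}
Let $S$ be admissible and $\rho:S\to M_m(S)$ a matrix symmetry. Then there are
a decomposition $\C^m=\bigoplus_{c\in E[n]}W_c$ and operators
$A_c\in\GL(W_c)$, extended by zero to the other summands, such that
\[
\rho(x)=\sum_cg_c(x)\,A_c\qquad\text{for all $x\in V$.}
\]
\end{theo}

This follows from the next two propositions. The first one is the heart of the
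matter.

\begin{prop}
\label{descent}
In the situation of Theorem~\ref{mattheo}, we have $\rho(I)\subset M_m(I)$.
\end{prop}

\begin{proof}
Put $F=F_\rho$, $X=F/IF$ and $X'=F/FI$. By Definition~\ref{admdef}(a), $X$ and
$X'$ belong to $\A$. We first show that they have the same character.

The bimodule $I^l/I^{l+1}$ is a quotient of the $l$th tensor power of $I/I^2$.
By Definition~\ref{admdef}(b), its slopes are negative for $l>0$ and tend to
$-\infty$ with $l$. So
\[
\Theta=\sum_{l\ge0}\ch(I^l/I^{l+1})=1+(\text{terms of negative slope})
\]
is an invertible element of the ring of formal series that have finitely many
exponents above any bound. Since $F$ is free on both sides,
\[
I^lF/I^{l+1}F=(I^l/I^{l+1})\o_BX,\qquad
FI^l/FI^{l+1}=X'\o_B(I^l/I^{l+1}).
\]
By Proposition~\ref{mult}, $\ch(F/I^lF)$ converges to $\Theta\cdot\ch X$, and
$\ch(F/FI^l)$ converges to $\ch X'\cdot\Theta$. On the other hand,
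$FI^{a^2l}\subset I^{al}F\subset FI^l$. So for $l$ large, the quotients
$F/I^{al}F$ and $F/FI^l$ have the same composition factors with slope above
any given bound. The two limits therefore agree, and $\ch X=\ch X'$.

Write this common character as $\sum(r_i+\eps v_i)T^{\ga_i}$, with all
$r_i>0$. The left sheaf of $X$ and the right sheaf of $X'$ are both $\O_E^m$.
By \eqref{leftright},
\[
\sum_i\bigl(v_i-\tfrac12nr_i\ga_i^2\bigr)=0=
\sum_i\bigl(v_i+\tfrac12nr_i\ga_i^2\bigr).
\]
Hence $\sum r_i\ga_i^2=0$, and all composition factors of $X$ have slope zero.

Now $XI/XI^2$ is a subquotient of $X$. It is also a quotient of
$(X/XI)\o_B(I/I^2)$, all of whose slopes are negative. So it is zero in $\A$.
Since $I$ acts nilpotently on $X$, it follows that $XI$ is finite-dimensional.
But $X=B^m$ is torsion-free on the left, so $XI=0$.
\end{proof}

\begin{prop}
\label{curve}
Let $\rho:B\to M_m(B)$ be a morphism of graded algebras such that $B^m$ is
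finitely generated for the right action through $\rho$. Then $\rho$ has the
form stated in Theorem~\ref{mattheo}.
\end{prop}

\begin{proof}
By Section~\ref{charsec}, $\rho$ extends to a morphism $Q\to M_m(Q)$. There
are a finite set $\Sigma\subset E$ and multiplicities $m_c$ ($c\in\Sigma$)
such that each $\rho(f)\in M_m(K)$, $f\in K$, has the eigenvalues $t_c^*f$
with these multiplicities. Write $\rho(t)=Pt$ with $P\in\GL_m(K)$. For
$\xi\in V$, we have $\rho(\xi t)=M(\xi)t$, where $M(\xi)=\rho(\xi)P$ has
entries in $V$.

\emph{Step 1: a sheaf on $E\times E$.} The function
$\det M(\xi)=\det P\cdot\prod_c(t_c^*\xi)^{m_c}$ is a section of $L^{\o m}$
for all $\xi\in V$. So $\det P$ defines a nonzero morphism
$\bigotimes_c(t_c^*L)^{\o m_c}\to L^{\o m}$, which is an isomorphism for
reasons of degree. Given $0\ne\xi_0\in V$, let $E_0$ be the open set where
$\xi_0$ generates $L$, and put $E_1=\{p\mid p+\Sigma\subset E_0\}$. Then
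$M(\xi_0):\O^m\to L^{\oplus m}$ is an isomorphism over $E_1$, so
$\rho(\xi/\xi_0)=M(\xi)M(\xi_0)\inv$ is regular on $E_1$. The functions
$\xi/\xi_0$ generate $\O(E_0)$, and the open sets $E_1\times E_0$ cover the
graphs of the $t_c$. Hence $\O_E^m\subset K^m$ is the direct image $p_{1*}\G$
of a coherent sheaf $\G$ on $E\times E$, supported on these graphs. Moreover,
$P$ induces an isomorphism
\begin{equation}
\label{Piso}
p_{1*}(\G\o p_2^*L)\simeq L^{\oplus m},
\end{equation}
given over $E_1$ by $w\o\xi_0\mapsto wM(\xi_0)$.

\emph{Step 2: the support is reduced.} In the coordinates $(p,p'-p)$ on
$E\times E$, the sheaf $\G$ is a sheaf on $E\times Z$, for some finite
subscheme $Z\subset E$. The algebra $\O(Z)$ acts on $\O_E^m$ by global
endomorphisms, that is, by constant matrices. So $W=\C^m$ is an
$\O(Z)$-module, and $\G=\O_E\o W$.

The module $W$ is a direct sum of modules $\O(Z')$, with $Z'\subset Z$
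connected. Let $\mathcal D$ be the restriction of $p_2^*L\o p_1^*L\inv$ to
$E\times Z'$. By \eqref{Piso}, $p_{1*}\mathcal D$ is a direct summand of a
trivial bundle, so $\mathcal D$ is globally generated. Since it has degree
zero on the reduced curve, it is trivial. Therefore $Z'$ is contained in the
subgroup scheme of translations that fix $L$, which is $E[n]$ and is reduced
\cite[\S13]{Mu}. We obtain $W=\bigoplus_{c\in E[n]}W_c$, with $\rho(f)$ acting
on $W_c$ as $t_c^*f$.

\emph{Step 3: conclusion.} The relation $\rho(t)\rho(f)=\rho(\sig^*f)\rho(t)$
now says that $P$ commutes with $\rho(\sig^*f)$ for all $f$. So $P$ preserves
each $K\o W_c$. By \eqref{Piso}, it maps $t_c^*L\o W_c$ isomorphically onto
$L\o W_c$. It thus acts there as $\theta_cA_c$, with $A_c$ constant and
invertible. Hence $M(\xi)=\sum_c\theta_c(t_c^*\xi)A_c$.
\end{proof}

\begin{infrem}
For $n=3$, think of a matrix symmetry close to the identity as a logarithmic
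connection on a trivial bundle over $\P^2$, with poles along the cubic. The
slopes then play the role of its residues, and $\sum r_i\ga_i^2=0$ that of the
residue formula for the second Chern class. If the cubic is singular, its
singular points contribute further terms. This is what leaves room for the
quantum $\SL(3)$'s of \cite{O1,O2}.
\end{infrem}

\section{Sklyanin algebras are admissible}
\label{admsec}

The cases $n=3$ and $n=4$ are covered by the following general fact.

\begin{prop}
\label{central}
Let $S$ be as in Section~\ref{charsec}. If $I$ is generated by central
homogeneous elements, then $S$ is admissible.
\end{prop}

\begin{proof}
If the generators have degrees $e_i$, then $I/I^2$ is a quotient of
$\bigoplus B(-e_i)$. The bimodule $B(-e_i)$ is pure of type $-e_i\tau$, hence
of slope $-e_i$. This gives Condition~(b).

Let $z$ be one of the generators, and let $X$ be the quotient of $F/IF$ by the
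subbimodule of elements killed on the right by a power of $z$. Right
multiplication by $z$ is injective on $X$, and the Hilbert function of $X$ is
eventually affine. So $X/Xz$ has bounded Hilbert function, and is
finite-dimensional by Lemma~\ref{small}. This in turn bounds the Hilbert
function of $X$. Thus $X$ is finite-dimensional, and therefore zero. It
follows that $z$ acts nilpotently on the right of $F/IF$. Finitely many such
$z$ generate $I$, so $FI^a\subset IF$ for some $a$. The other inclusion is
symmetric.
\end{proof}

For $n\ge5$, the centre is too small, and we let $\eta$ degenerate instead.

\begin{prop}
\label{generic}
If $n\ge5$ and $\eta\notin E(k)$, then $S=S_n(E,\eta)$ is admissible.
\end{prop}

\begin{proof}
\emph{Step 1: the degeneration.} Let $\Omega\supset\C$ be a field, and $M$ a
finitely generated right $S\o\Omega$-module with bounded Hilbert function. It
is defined over a finitely generated extension of $k(\eta)\simeq k(E)$. Extend
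the valuation of $k(E)$ at $o$ to a discrete valuation of that extension, then
complete and enlarge the residue field. We may thus assume that $M$ is defined
over the fraction field of $\oo=\kappa[[\pi]]$, where $\kappa\supset k$ is
algebraically closed, and that $\eta\in E(\oo)$ is nonzero and reduces to $o$.
Let $h\in\pi\oo$ be the formal logarithm of $\eta$.

The algebras $S$ and $B$ and the ideal $I$ have flat forms over $\oo$. Modulo
$\pi$, these become the homogeneous coordinate rings of $\P$ and of $E$, and
the ideal of $E$. Let $M_\oo$ be a finitely generated $S_\oo$-submodule that
spans $M$. Its reduction has the same Hilbert function as $M$, so it defines a
sheaf with finite support on $\P$. Choose a linear form $x_0$ that does not
vanish on this support. Since $\operatorname{ad}x_0$ is nilpotent on
$S_\oo/\pi^l$, we may invert $x_0$ there. Put
\[
\La=\varprojlim_l\,(S_\oo/\pi^l)[x_0\inv]_0,
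\]
and define the ideal $\hat I\subset\La$ and the right $\La$-module $\hat M$ in
the same way. Both $\La$ and $\La/\hat I$ are flat over $\oo$. The algebra
$\La/\pi\La$ is the coordinate ring of the chart $x_0\ne0$, and
$\bar I=\hat I/\pi\hat I$ is the ideal of $E$ in it. Commutators in $\La$ are
divisible by $h$, and $h\inv[\ ,\ ]$ reduces to the Poisson bracket.

For large $j$, multiplication by $x_0$ is bijective from $(M_\oo)_j$ to
$(M_\oo)_{j+1}$. So $\hat M=(M_\oo)_j\,x_0^{-j}$ is free of finite rank over
$\oo$. If a power of $\hat I$ kills $\hat M$, then a power of $I$ kills $M$.

\emph{Step 2: positivity.} Let $p\in E(\kappa)$ be a point of the chart, with
maximal ideal $\m\subset\La/\pi\La$. Choose $u=fx_0\inv$, with $f$ a linear
form, whose derivative along $E$ at $p$ is $1/n$. The derivation
$D=h\inv[u,\ ]$ preserves $\hat I$. We claim:
\begin{enumerate}
\item[$(*)$] \emph{Let $J$ be a quotient of the bimodule $\hat I$, free of
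finite rank over $\oo$, with $J/\pi J$ supported at $p$. Then $D$ acts on $J$,
and its eigenvalues on $J/\pi J$ are positive integers.}
\end{enumerate}
Indeed, $D$ acts because $J$ is torsion-free, and $J/\pi J$ is a quotient of
$\bar I/\m^l\bar I$ for some $l$. By Proposition~\ref{poisson}(b), $D$ has the
eigenvalues $0$ and $1$ on $\m/\m^2$, and it is the identity on the conormal
space $\bar I/\m\bar I$. The claim follows from the Leibniz rule.

\emph{Step 3: a power of $I$ kills $M$.} The image of $\La$ in the
endomorphisms of $\hat M$ is a finite $\oo$-algebra, commutative modulo $\pi$.
By lifting idempotents and Nakayama's lemma, it is a product of local
algebras. Treating the factors one at a time, we may assume that
$\hat M/\pi\hat M$ is supported at one point $p$. For $a,b\in\La$, the
operator $h\inv[a,b]$ has trace zero on $\hat M$. Modulo $\pi$, this gives
$\{a,b\}(p)=0$ (a simple case of the trace argument of \cite{Ga}). By
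Proposition~\ref{poisson}(a), $p\in E$.

Now $(*)$ applies to the image $J$ of $\hat I$ in the endomorphisms of
$\hat M$. After extending scalars, $J$ is spanned by generalized eigenvectors
of $D$, whose eigenvalues reduce to positive integers. A product of $l$ of
them is a generalized eigenvector whose eigenvalue reduces to an integer
$\ge l$. Since $D$ has only finitely many eigenvalues on $J$, we get $J^l=0$
for large $l$.

\emph{Step 4: Condition~(a).} Let $X=F/IF$, a free left $B$-module. Its left
$K$-span in $Q\o_BX$ is a finitely generated right $S\o K$-module with bounded
Hilbert function. By Step~3, a power of $I$ kills it, so $FI^a\subset IF$ for
some $a$. The other inclusion follows on replacing $\eta$ by $-\eta$.

\emph{Step 5: Condition~(b).} Suppose $I/I^2$ has a composition factor of type
$c$ and slope $\ga$. By Proposition~\ref{pure}(a), it has a nonzero pure
quotient $N$ of type $c$. Let $\mathfrak a\subset S$ be the right ideal of
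elements whose image in $B$ vanishes at $o$, and put $M=N/\mathfrak aN$. In
large degrees, this is the fibre at $o$ of the sheaves $\NN_j$ of
Proposition~\ref{pure}. So $M$ has bounded Hilbert function, and is nonzero in
large degrees.

Apply Step~1 to $M$, arranging that $c$ is also defined over $\oo$, and taking
for $M_\oo$ the image of $I_\oo$. Then $\hat M$ is a quotient bimodule of
$\hat I$, on which $\La$ acts on the left by evaluation at $o$. In particular,
$\hat M/\pi\hat M$ is supported at $o$. On the right, functions on $E$ act on
the above fibres by evaluation at $c$, so $c$ reduces to $o$. By
\eqref{slope}, the formal logarithm of $c$ is $\ga(n-2)h$. Choosing $u$ as in
Step~2 for $p=o$, we see that $D$ acts on $\hat M$ by the scalar
\[
\frac{u(o)-u(c)}h\equiv-\frac{(n-2)\,\ga}n\pmod\pi.
\]
By $(*)$, we conclude that $\ga<0$.
\end{proof}

\section{Proof of Theorem~\ref{maintheo}}
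\label{proofAsec}

By Section~\ref{admsec}, Theorem~\ref{mattheo} applies to $S$. For $m=1$, it
shows that $\Gamma$ is contained in the union of the cosets $\C^*g_c$. In
particular, the identity component of $\Gamma$ is the central subgroup $\C^*$.

We begin with~(b). Passing to opposite algebras if necessary, we may assume
that the coaction is on the left, $x\mapsto x_{(-1)}\o x_{(0)}$. Let
$\varsigma$ be the antipode of $\H$, and let $\psi:\H\to M_m(\C)$ be a
representation. Then $\rho(x)=x_{(0)}\,\psi(x_{(-1)})$ defines a morphism
$S\to M_m(S)$. The map $\C^m\o S\to F_\rho$ given by the right action is
\[
w\o x\mapsto w\psi(x_{(-1)})\o x_{(0)}.
\]
It is bijective, with inverse $w\o x\mapsto w\psi(\varsigma x_{(-1)})\o
x_{(0)}$. So $\rho$ is a matrix symmetry.

Let $H=(h_{ij})$ be the matrix of coefficients of the coaction on $V$. By
Theorem~\ref{mattheo}, the $\psi(h_{ij})$ are linear combinations of the
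$A_c$, so they commute. The same then holds for all coefficients, since $V$
generates $S$. This is the first assertion.

The matrix $\psi(\varsigma H)$ is the inverse of $\psi(H)$, so its entries lie
in the same commutative algebra. If $\H$ is residually finite-dimensional, the
entries of $H$ and $\varsigma H$ therefore generate a commutative subalgebra
$\H'\subset\H$. In it, the transposes of $H$ and $\varsigma H$ are inverse to
each other, whence $\varsigma^2H=H$. So $\H'$ is a Hopf subalgebra, and it is
the coordinate ring of a closed subgroup of $\GL(V)$. This subgroup acts on
$S$ by automorphisms, so it lies in $\Gamma$. This proves~(b).

Now let $\K$ act on $S$. Each $S_j$ is finite-dimensional, so the finite dual
$\K^\circ$ coacts on $S$. It is residually finite-dimensional, because $\K$ is
the union of its finite-dimensional subcoalgebras. By~(b), the coaction comes
from a morphism $\O(\Gamma)\to\K^\circ$. Dually, the action factors through a
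morphism $\K\to\O(\Gamma)^\circ=\C\Gamma\o\C[\partial]$, which proves~(a).

\section{Proof of Theorem~\ref{braidtheo}}
\label{proofBsec}

Let $\eta$ be general, and suppose that the space of relations is
$\Im(R-\lambda)$. Then $\lambda\ne0$, and we may rescale $R$ so that
$\lambda=1$. Let $R_i$ denote $R$ acting on the factors $i$ and $i+1$, and put
\[
\beta=R_j\cdots R_1:V\o V^{\o j}\to V^{\o j}\o V.
\]
The braid relation gives $\beta R_{i+1}=R_i\beta$ for $1\le i<j$. So $\beta$
descends to a bijection $V\o S\to S\o V$. In a basis $w_1,\dots,w_n$ of $V$,
write $\beta(w_a\o x)=\sum_b\rho(x)_{ab}\o w_b$. Then $\rho:S\to M_n(S)$ is a
matrix symmetry.

By Theorem~\ref{mattheo}, there are a point $c\in E[n]$ and nonzero vectors
$w,w'\in V$ such that $R(w\o x)=g_c(x)\o w'$ for all $x\in V$. Hence
$wx=g_c(x)w'$ in $S$. In $B$, this reads
\[
w\cdot\sig^*x=\theta_c\cdot t_c^*x\cdot\sig^*w'.
\]
Dividing the equations for two vectors $x$ and $y$, we get
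$\sig^*(x/y)=t_c^*(x/y)$. So $(n-2)\eta=c$ is a torsion point, a
contradiction.

For fixed $n$ and $E$, the set of $\eta$ for which some pair $(R,\lambda)$
exists is constructible, by Chevalley's theorem. We have just seen that it is
countable, so it is finite.

Finally, let $V$ be the fundamental comodule of a quantum $\SL(n)$ in the
sense of \cite{O1}. The relations of its quantum $n$-space form the smaller of
the two simple summands of $V\o V$. By Kazhdan and Wenzl \cite{KW}, these two
summands are the eigenspaces of an invertible solution of the braid relation.
The last assertion follows.

\section*{Appendix: Zeros of the Feigin--Odesskii bracket}
\renewcommand{\thesection}{A}
\setcounter{df}{0}

The following is a special case of the known description of the symplectic
leaves of \eqref{bracket} in terms of vector bundles on $E$ (see \cite{Po}).
We give a direct proof. The statement is algebraic and defined over $k$, so it
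remains true over the field $\kappa$ of Section~\ref{admsec}.

\begin{prop}
\label{poisson}
Let $n\ge5$.
\begin{enumerate}
\item The Poisson bivector on $\P$ has no zeros outside $E$.
\item It vanishes at each $p\in E$, and the induced Lie bracket on the
cotangent space $T_p^*\P$ is $[a,b]=n(a'b-b'a)$. Here $a'$ is the value of $a$
on the tangent vector to $E$ given by the coordinate of \eqref{bracket}.
\end{enumerate}
\end{prop}

\begin{proof}
A point of $\P$ is represented by a linear form $\ell$ on $V$. The bivector
vanishes there if and only if $(\ell\o\ell)\{f,g\}=0$ for all
$f,g\in\ker\ell$.

(a) The secant varieties of a curve have the expected dimension. So $\ell$
kills $H^0(L(-Y))$ for some effective divisor $Y$ of degree $d\le(n+1)/2$.
Take $Y$ minimal. Since $d<n$, the restriction $V\to L|_Y$ is onto. Thus
$\ell(f)=\sum\Res(f\omega)$, for a meromorphic germ $\omega$ along $Y$ whose
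polar divisor is exactly $Y$.

Let $f\in H^0(L(-Y))$ and $g\in\ker\ell$. Apply $\ell\o\ell$ to
\eqref{bracket}, integrating $x$ over small circles around the points of $Y$,
and $y$ over slightly larger ones. The last four terms give zero, because
$\ell(f)=\ell(g)=0$. So does the term $\zeta(y-x)f(x)g(y)$, because $f\omega$
is holomorphic. In the remaining term, only the pole at $y=x$ contributes.
Therefore
\[
(\ell\o\ell)\{f,g\}=-n\sum\Res(f\omega\cdot g\omega).
\]
The right-hand side is a perfect pairing between $(f\omega)|_Y$ and $g|_Y$. As
$g$ varies, $g|_Y$ fills a hyperplane. As $f$ varies, $(f\omega)|_Y$ fills a
space of dimension
\[
e=n-d-h^0(L(-2Y)).
\]
If the bivector vanishes at $\ell$, then $e\le1$. For $2d\ge n$, we would have
$e\ge d-1\ge2$. So $2d<n$ and $e=d$. Hence $d=1$, which means that $\ell\in
E$.

(b) On the diagonal, \eqref{bracket} gives $\{f,g\}(p,p)=(n-2)(fg'-f'g)(p)$.
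If $f(p)=g(p)=0$, this vanishes, and the differential of the quadric $\{f,g\}$
at $p$ is
\[
2\{f,g\}(p,\cdot)=2\bigl(f'(p)g-g'(p)f\bigr).
\]
Choose $x_0\in V$ with $x_0(p)=1$. We have
\[
\{f/x_0,g/x_0\}=x_0^{-2}\{f,g\}-fx_0^{-3}\{x_0,g\}-gx_0^{-3}\{f,x_0\}.
\]
The linear part of this function at $p$ is
\[
2\bigl(f'(p)g-g'(p)f\bigr)-(n-2)g'(p)f+(n-2)f'(p)g
=n\bigl(f'(p)g-g'(p)f\bigr).\qedhere
\]
\end{proof}

\end{document}
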